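\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Char}{char}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

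\title{AUTOEQUIVALENCES OF BIELLIPTIC AND QUASI-BIELLIPTIC VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=(A\times C)/G$ be a bielliptic or quasi-bielliptic variety of any dimension, over an algebraically closed field of any characteristic. We show that the standard autoequivalences and the relative Fourier--Mukai transforms along the two fibrations of $X$ generate a subgroup of index at most three in the group of derived autoequivalences. The index is one for every surface with $K_X\equiv0$ and $b_2=2$, and for quasi-bielliptic and cyclic varieties of every dimension. The indices two and three occur in each dimension at least three.
\end{abstract}

\section{Introduction}

\subsection{Motivations and results}

For a smooth projective variety $X$ over an algebraically closed field $k$, let $\Auteq D(X)$ be the group of autoequivalences of its bounded derived category. Automorphisms, line bundles and shifts generate the subgroup of \emph{standard} autoequivalences. There are no others when $K_X$ or $-K_X$ is ample \cite{BO01}. On an abelian variety there are many others, and Orlov described them all \cite{Orl02}.

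A bielliptic surface has two elliptic fibrations, and each carries relative Fourier--Mukai transforms \cite{Bri98}. Potter proved that these and the standard autoequivalences generate $\Auteq D(X)$ for complex bielliptic surfaces of cyclic type \cite[Theorem 1.2]{Pot17}. Tochitani extended this to all bielliptic surfaces in all characteristics \cite[Main Theorem 1]{Toc26}. Two restrictions remain in that theorem. The Albanese map must be smooth, which excludes the quasi-bielliptic surfaces in characteristics $2$ and $3$, and the dimension must be two. In this article we remove the first restriction and determine how far the statement survives without the second.

We consider smooth quotients $X=(A\times C)/G$. Here $A$ is an abelian variety of dimension $n-1$, and $C$ is a smooth or cuspidal plane cubic. The finite subgroup scheme $G\subset A$ acts generically freely on $C$, with $C/G\simeq\PP^1$. We call $X$ \emph{bielliptic} if $C$ is smooth and \emph{quasi-bielliptic} otherwise. For $n=2$ these are all the surfaces with $K_X\equiv0$ and $b_2=2$. There are two fibrations
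\[
f_1\colon X\to A/G,\qquad f_2\colon X\to\PP^1,
\]
with general fibers $C$ and $A$. Let $R(X)\subset\Auteq D(X)$ be the subgroup generated by the standard autoequivalences and the relative Fourier--Mukai transforms along $f_1$ and $f_2$ (Definition \ref{def:rel}).

If $C$ is smooth, let $H\subset G$ be the subgroup scheme acting on $C$ by translations. If $C$ is cuspidal, put $H=0$. The order $h$ of $H$ is at most $4$. As for surfaces, a bielliptic variety has \emph{type} $(|G/H|,h)$ and is \emph{cyclic} if $h=1$.

\begin{mthm}\label{MT1}
Let $X=(A\times C)/G$ be a bielliptic or quasi-bielliptic variety of dimension $n\ge2$, in any characteristic.
\begin{enumerate}
\item Every element of $R(X)$ has the form $\Phi_2\circ\Phi_1[m]$, where $\Phi_i$ is a single relative Fourier--Mukai transform along $f_i$.
\item The index of $R(X)$ in $\Auteq D(X)$ is at most the number of positive divisors of $h$, hence at most $3$. In particular, $\Auteq D(X)=R(X)$ if $X$ is quasi-bielliptic or cyclic.
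\item We also have $\Auteq D(X)=R(X)$ if $A$ has Picard number one and a polarization of degree prime to $6$. In particular, this holds whenever $n=2$.
\end{enumerate}
\end{mthm}

For surfaces we obtain the following description of the group. Let $\Gamma(\lambda)\subset\SL_2(\ZZ)$ consist of the matrices whose upper right entry is divisible by $\lambda$. Let $\Pic^\tau(X)$ be the group of numerically trivial line bundles.

\begin{thm}\label{ESC}
Let $X=(A\times C)/G$ be a bielliptic or quasi-bielliptic surface. Let $\lambda_2$ be the least positive integer killing $G$, and put $\lambda_1=|G|/\lambda_2$. The action on the numerical Grothendieck group gives an exact sequence
\[
1\to(\Pic^\tau(X)\rtimes\Aut(X))\times\ZZ[2]\to\Auteq D(X)\to\{M_1\otimes M_2\mid M_i\in\Gamma(\lambda_i)\}\to1 .
\]
\end{thm}

For bielliptic surfaces this sequence appears in \cite[\S4]{Toc26}, except that the factor $\Pic^\tau(X)$ is missing from the kernel there; compare \cite[Theorem 1.1]{Pot17}.

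One might hope that $\Auteq D(X)=R(X)$ always holds. This is false, and the bound in Main Theorem \ref{MT1} is optimal for each type that occurs over $\mathbb C$.

\begin{mthm}\label{MT2}
Let $k=\mathbb C$ and $n\ge3$.
\begin{enumerate}
\item For each of the types $(2,2)$, $(3,3)$ and $(4,2)$, there is a bielliptic variety of dimension $n$ for which $R(X)$ has index $2$. For the type $(2,4)$, there is one for which $R(X)$ has index $3$.
\item There is a bielliptic variety of dimension $n$ such that $A$ has Picard number one and $\Auteq D(X)\ne R(X)$.
\end{enumerate}
\end{mthm}

As in \cite{Pot17,Toc26}, one step of our proof is a Euclidean algorithm on ranks and fiber degrees. We do not use the results of these papers, canonical covers, or the Bogomolov inequality. Instead we use Rouquier's theorem \cite{Rou11} to attach to each autoequivalence $\Phi$ a subgroup scheme $H_\Phi\subset G$. We show that $H_\Phi$ acts freely on $C$, and that it vanishes exactly when $\Phi\in R(X)$. The treatment of semi-homogeneous sheaves and of the commutator line bundle follows ideas of Mukai, Polishchuk and Orlov \cite{Muk78,Pol96,Orl02}. The use of stability on a singular cubic follows Burban and Kreu\ss ler \cite{BK06}.

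\subsection{Notation and conventions}

Points are closed points, and equivalences are $k$-linear and exact. Functors applied to complexes are derived. We write $\Hom^*(E,F)=\bigoplus_i\Hom(E,F[i])$, and call $E$ \emph{simple} if $\End(E)=k$. The order of a finite group scheme $S$ is $|S|$. For an abelian variety $A$ we write $\hat A$ for the dual and $\varphi_\theta\colon A\to\hat A$ for the homomorphism given by a line bundle $\theta$. The action of $a\in A$ is denoted by $t_a$.

Fix a polarization. The torsion, Harder--Narasimhan and Jordan--H\"older filtrations break a coherent sheaf into Gieseker stable sheaves, which we call its \emph{stable factors}. They are simple, and unique up to order and isomorphism.

\section{Preliminaries}

\subsection{Bielliptic and quasi-bielliptic varieties}

\begin{definition}
Let $A$ be an abelian variety of dimension $n-1\ge1$. Let $C$ be an elliptic curve or, if $\Char(k)\in\{2,3\}$, a cuspidal plane cubic. Let $G\subset A$ be a finite subgroup scheme acting on $C$, freely on a dense open subset, with $C/G\simeq\PP^1$. Suppose that the diagonal quotient $X=(A\times C)/G$ is smooth. We call $X$ a \emph{bielliptic variety} if $C$ is smooth, and a \emph{quasi-bielliptic variety} otherwise.
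\end{definition}

\begin{rmk}
A faithful action is generically free if $C$ is smooth, since $G^0$ then acts by translations. The same holds if $n=2$, since $G$ then has finitely many subgroup schemes. So by \cite{BM76,BM77}, every surface with $K_X\equiv0$ and $b_2=2$ is covered; see \cite[\S1]{Mar22}. For cuspidal $C$ and $n\ge3$ there are also faithful actions that are not generically free. We do not treat them.
\end{rmk}

From now on $X$ is such a variety. Put $B=A/G$, with quotient map $u\colon A\to B$. Since $X\times_BA\simeq A\times C$, the morphism $f_1$ is flat and all its fibers are isomorphic to $C$. The group $A$ acts faithfully on $X$. For $c\in C$ with stabilizer $G_c$, consider
\[
\iota_c\colon A\to X,\qquad a\mapsto[a,c].
\]
It induces a closed immersion of $A_c=A/G_c$. The orbits $A_c$ are the reduced fibers of $f_2$, and each meets every fiber of $f_1$. Let $\lambda_1$ be the least positive degree of a divisor of $X$ on a fiber of $f_1$. Lemma \ref{NUM} will show that this agrees with the notation of Theorem \ref{ESC}.

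\begin{lem}\label{basic}
\begin{enumerate}
\item A subgroup scheme of $G$ acting freely on $C$ is contained in $H$.
\item Let $C$ be smooth. Then $G(k)$ contains an element $g$ of order $\ell\in\{2,3\}$ with a fixed point on $C$. We have $h\mid4$ if $\ell=2$, and $h\mid3$ if $\ell=3$. Some divisor $A_c$ has degree $h$ on the fibers of $f_1$, so $\lambda_1\mid h$.
\item Let $C$ be cuspidal. Then $\lambda_1\mid4$ in characteristic $2$, and $\lambda_1\mid3$ in characteristic $3$.
\item A morphism from $C$ to an abelian variety which is equivariant for an action of $G$ by translations is constant. Moreover, $f_1$ is the Albanese map.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An automorphism of an elliptic curve that is not a translation has a fixed point. This settles the smooth case. Let $C$ be cuspidal and let $S\subset G$ act freely. Then $C\to C/S$ is an $S$-torsor over a rational curve. The composition factors of $S$ are $\mu_p$, $\alpha_p$ or cyclic of prime order, so $H^1_{\mathrm{fl}}(\PP^1,S)=0$. Thus the torsor is trivial on the normalization of $C/S$, hence at the generic point. As $C$ is integral, $S=0$.

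(2) The group $G/H$ is a non-trivial finite commutative subgroup of $\End(C)^\times$, so it is cyclic. Lift a generator to $g_0\in G(k)$, and take a fixed point $c$ of $g_0$ as the origin. Then $G=H\times\langle g_0\rangle$ and $G_c=\langle g_0\rangle$, so $A_c\to B$ has degree $h$. Let $g$ be a power of $g_0$ of prime order $\ell$. Either $g=-1$ or $g^2+g+1=0$, and $\deg(1-g)$ is $4$ or $3$ accordingly. Since $G$ is commutative, $H\subset\Ker(1-g)$.

(3) The singular subscheme $\Sigma\subset C$ is $G$-invariant. It is cut out on $y^2=x^3$ by $3x^2$ and $2y$, so it has length $4$ in characteristic $2$ and length $3$ in characteristic $3$. This length is the fiber degree of the divisor underlying $(A\times\Sigma)/G$.

(4) The first claim is clear if $C$ is rational. If $C$ is smooth, the linear part of the morphism vanishes on $(1-g)C=C$. By rigidity, a morphism from $A\times C$ to an abelian variety has the form $\alpha(a)+\beta(c)$. If it is $G$-invariant, then $\beta$ is constant by the first claim, so the morphism factors through $B$.
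\end{proof}

\subsection{Action of autoequivalences on $A\times\hat B$}

Put $\cZ=A\times\hat B$ and $\hat G=\Ker(\hat u\colon\hat B\to\hat A)$. We regard $A$, $G$, $\hat B$ and $\hat G$ as subgroup schemes of $\cZ$. A point $z=(a,P)\in\cZ$ acts on $D(X)$ by
\[
z\cdot E=t_{a*}E\otimes f_1^*P .
\]
For an abelian variety $A'$, the group $A'\times\hat A'$ acts on $D(A')$ in the same way. The functors $\iota_{c*}$ and $\iota_c^*$ are equivariant with respect to the isogeny
\[
q=\mathrm{id}\times\hat u\colon\cZ\to A\times\hat A,\qquad\Ker q=\hat G .
\]

The Poincar\'e bundle defines these actions in families. We say that a $\cZ$-scheme $S$ \emph{fixes} $E$ if the family $(z\cdot E)_{z\in S}$ is isomorphic to $\mathcal M\boxtimes E$ for a line bundle $\mathcal M$ on $S$. We use the same term on $A'$. For example, $\hat G$ fixes every object $\iota_{c*}N$.

We use the see-saw principle in the following form: two flat families of simple sheaves over a reduced base that are isomorphic at every point differ by a line bundle from the base. In particular, an abelian subvariety fixes a simple sheaf as soon as all its points do.

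For $z=(a,P)$ and $z'=(a',P')$, the actions of $z$ and $z'$ commute, as families over $\cZ\times\cZ$, up to the line bundle $\mathcal B$ with fibers
\[
\mathcal B_{(z,z')}=P|_{u(a')}\otimes(P'|_{u(a)})^{-1}.
\]
The homomorphism $\cZ\to\hat\cZ$ defined by $\mathcal B$ is $(a,P)\mapsto(\hat u(P),-u(a))$. Its kernel is $G\times\hat G$. The corresponding homomorphism for $A'\times\hat A'$ is an isomorphism.

\begin{prop}\label{Rou}
There is a homomorphism $\Phi\mapsto\gamma_\Phi$ from $\Auteq D(X)$ to the automorphism group of the abelian variety $\cZ$, such that $\Phi(z\cdot E)\simeq\gamma_\Phi(z)\cdot\Phi(E)$. A subscheme $S\subset\cZ$ fixes $E$ if and only if $\gamma_\Phi(S)$ fixes $\Phi(E)$. Moreover, $\gamma_\Phi$ preserves $G\times\hat G$.
\end{prop}

\begin{proof}
By \cite[Th\'eor\`eme 4.18]{Rou11}, conjugation by $\Phi$ is an automorphism of the algebraic group $\Pic^0(X)\rtimes\Aut^0(X)$. Lemma \ref{basic} (4) gives $\Pic^0(X)_{\mathrm{red}}=\hat B$, and shows that $X$ is not an abelian variety. An abelian variety acting faithfully on $X$ has finite stabilizers, so it has dimension at most $n-1$. Hence $\cZ$ is the largest abelian subvariety of $\Pic^0(X)\rtimes\Aut^0(X)$, and we obtain $\gamma_\Phi$ by restriction.

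The kernels of the functors $z\cdot(-)$ form a flat family of simple sheaves on $X\times X$. By the see-saw principle, the conjugate of this family by $\Phi$ is its pullback by $\gamma_\Phi$, up to a line bundle on $\cZ$. This gives the second claim. That line bundle cancels in the commutator, so $(\gamma_\Phi\times\gamma_\Phi)^*\mathcal B\simeq\mathcal B$. Hence $\gamma_\Phi$ preserves the kernel of $\cZ\to\hat\cZ$.
\end{proof}

For vector bundles, part (2) of the next lemma is due to Mukai \cite{Muk78}.

\begin{lem}\label{fix}
\begin{enumerate}
\item If a sheaf on $X$ is fixed by every point of an abelian subvariety $L\subset\cZ$, then $L$ fixes its stable factors. The same holds on $A$, for abelian subvarieties of $A\times\hat A$.
\item Let $N$ be a simple sheaf on an abelian variety $A'$, fixed by an abelian subvariety $L'\subset A'\times\hat A'$ with $\dim L'=\dim A'$. Then every morphism $S\to A'\times\hat A'$ which fixes $N$ factors through $L'$.
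\item Let $N\ne0$ be a sheaf on $A$, let $c\in C$, and let $E\in D(X)$. Then $\Hom^*(E,z\cdot\iota_{c*}N)=0$ for all $z\in\cZ$ if and only if $\Supp E\cap A_c=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The action preserves Hilbert polynomials, so $L(k)$ permutes the finitely many isomorphism classes of stable factors. A divisible group acts trivially on a finite set.

(2) Apply $S$ and $L'$ to $N$ in both orders. Over $S\times L'$ we obtain $\mathcal B\boxtimes N\simeq\cO\boxtimes N$, where $\mathcal B$ now denotes the commutator line bundle for $A'\times\hat A'$. As $N$ is simple, $\mathcal B$ is trivial on $S\times L'$. So $S$ maps to the kernel $L'^\perp$ of the induced homomorphism $A'\times\hat A'\to\hat L'$. This kernel is the dual of $(A'\times\hat A')/L'$, so it is an abelian variety of dimension $\dim A'$. The case $S=L'$ shows that $L'^\perp=L'$.

(3) Suppose that $\Supp E$ meets $A_c$, so that $\iota_c^*E\ne0$. For a suitable $a\in A$, the object $(\iota_c^*E)^\vee\otimes t_{a*}N$ is non-zero. Its Fourier--Mukai transform \cite{Muk81} is non-zero, so its tensor product with some $P\in\hat A$ has non-zero cohomology. Adjunction and the surjectivity of $q$ give a point $z$ with $\Hom^*(E,z\cdot\iota_{c*}N)\ne0$. The converse is clear.
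\end{proof}

\subsection{Relative Fourier--Mukai transforms}

\begin{definition}\label{def:rel}
An autoequivalence $\Phi$ is a \emph{relative Fourier--Mukai transform along $f_i$} if, for every $x\in X$, the object $\Phi(\cO_x)$ is a sheaf supported on a fiber of $f_i$.
\end{definition}

The transforms needed for Main Theorem \ref{MT1} are described more explicitly in Proposition \ref{Prop:crit} and Remark \ref{shape}. For surfaces, Section \ref{sec4} reduces them to Bridgeland's transforms and the twist $T$ below.

If $\Phi(\cO_x)$ is a sheaf, then near $\{x\}\times X$ the kernel of $\Phi$ is a sheaf flat over the first factor; see \cite[Lemma 3.31]{Huy06} and its proof. So if every $\Phi(\cO_x)$ is a shifted sheaf, the shift does not depend on $x$.

Let $f\colon Y\to U$ be a flat projective morphism of varieties whose fibers are isomorphic to $C$. The ideal sheaf of the diagonal in $Y\times_UY$ is the kernel of an autoequivalence of $D(Y)$ \cite{HLS09}. Its shift by one is the \emph{twist}
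\[
E\mapsto\operatorname{Cone}(f^*f_*E\to E).
\]
By base change, twists commute with restriction to a fiber and with pushforward from a fiber. We write $T$ for the twist of $f_1$, and $T_C$ for that of $C\to\operatorname{Spec}k$. The functor $T$ commutes with the action of $\cZ$. Let $R_1$ be the group generated by $T$, line bundles and shifts. Its elements commute with the action of $\hat B$.

The \emph{type} of a sheaf $M$ on $C$ is $(r,d)=(\rk M,\chi(M))$, and its slope is $d/r\in\mathbb Q\cup\{\infty\}$. A \emph{stable fiber sheaf} on $X$ is the pushforward of a slope stable sheaf on a fiber of $f_1$. Those of type $(0,1)$ are the sheaves $\cO_x$. The twist and a line bundle of fiber degree $\lambda$ act on types by
\begin{equation}\label{moves}
(r,d)\mapsto(r-d,d),\qquad(r,d)\mapsto(r,d+\lambda r).
\end{equation}

\begin{lem}\label{Euclid}
Let $1\le\lambda\le4$. Up to sign, the moves \eqref{moves} and their inverses take every coprime pair to one of the following:
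\[
(0,1),\qquad(1,0)\ \text{(only if $\lambda>1$)},\qquad(1,2)\ \text{(only if $\lambda=4$)}.
\]
\end{lem}

\begin{proof}
Choose a pair in the orbit with $|r|+|d|$ minimal. If $rd\ne0$, then $|r|\le|d|/2$ and $|d|\le\lambda|r|/2$. This forces $\lambda=4$ and $(|r|,|d|)=(1,2)$, and $(1,-2)$ moves to $(1,2)$. If $\lambda=1$, then $(1,0)$ moves to $(1,1)$ and then to $(0,1)$.
\end{proof}

\section{The proof of Main Theorem \ref{MT1}}\label{sec3}

We first state three propositions and deduce the theorem from them. For $\Phi\in\Auteq D(X)$, put
\[
L=\gamma_\Phi(\hat B)\subset\cZ,\qquad\bar L=q(L)\subset A\times\hat A,\qquad H_\Phi=\bar L\cap(G\times0).
\]
The abelian varieties $L$ and $\bar L$ have dimension $n-1$. The intersection is scheme-theoretic, and we view it as a subgroup scheme of $G$. Let $\cS_\Phi$ be the set of simple sheaves on $X$ that are fixed by $L$ and supported on a fiber of $f_2$. It is preserved by $\cZ$.

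\begin{prop}\label{Prop:type}
There are a coprime pair $s(\Phi)$ and a simple sheaf $N$ on $A$, fixed by $\bar L$, with the following properties.
\begin{enumerate}
\item $\Phi^{-1}$ sends every member of $\cS_\Phi$ to a shift of a stable fiber sheaf of type $s(\Phi)$.
\item The sheaf $N_c=\iota_{c*}N$ belongs to $\cS_\Phi$ for every $c\in C$.
\item $\Phi$ sends every stable fiber sheaf of type $s(\Phi)$ to a shift of some $z\cdot N_c$.
\end{enumerate}
For $N$ one may take any stable factor of a cohomology sheaf of any non-zero $\iota_c^*\Phi(\cO_x)$.
\end{prop}

By (3), if $s(\Phi)=(0,1)$, then a shift of $\Phi$ is a relative Fourier--Mukai transform along $f_2$.

\begin{prop}\label{Prop:free}
The group scheme $H_\Phi$ acts freely on $C$. In particular, $H_\Phi\subset H$.
\end{prop}

\begin{prop}\label{Prop:crit}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi\in R(X)$.
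\item[(b)] $\gamma_\Phi(\hat G)=\hat G$.
\item[(c)] $H_\Phi=0$.
\item[(d)] $\Phi=\Phi_2\circ\Phi_1[m]$, where $\Phi_i$ is a relative Fourier--Mukai transform along $f_i$ and $\Phi_1\in R_1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Part (1) is contained in Proposition \ref{Prop:crit}. If $h=1$, Propositions \ref{Prop:free} and \ref{Prop:crit} give $\Auteq D(X)=R(X)$. So we assume that $h>1$. In particular, $C$ is smooth.

(2) Let $A_{c_0}$ be an orbit of fiber degree $h$, and let $\Theta$ lie in the group generated by $T$ and $(-)\otimes\cO(A_{c_0})$. Both generators commute with $\cZ$, so $\gamma_{\Phi\Theta}=\gamma_\Phi$. Hence $\cS_{\Phi\Theta}=\cS_\Phi$, and $\Phi\Theta\Phi^{-1}\in R(X)$ by Proposition \ref{Prop:crit}. Up to sign, $s(\Phi\Theta)$ is the image of $s(\Phi)$ under $\Theta^{-1}$. Therefore every right coset of $R(X)$ contains an element $\Phi$ such that $s(\Phi)$ is in the list of Lemma \ref{Euclid} for $\lambda=h$. The length of this list is the number of divisors of $h$.

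It remains to show that $s(\Phi)=s(\Phi')$ implies $\Xi=\Phi'\Phi^{-1}\in R(X)$. Let $N$ and $N'$ be the sheaves attached to $\Phi$ and $\Phi'$. Apply Proposition \ref{Prop:type} (3) for both to one stable fiber sheaf of type $s(\Phi)$. We find $c,c'\in C$ such that $\Xi$ maps the $\cZ$-orbit of $N_c$ onto the $\cZ$-orbit of $N'_{c'}$, up to shift. Choose $F\in\cS_\Xi$ whose support misses $A_{c'}$. Then $\Hom^*(\Xi^{-1}F,z\cdot N_c)=0$ for all $z$. By Lemma \ref{fix} (3), the support of $\Xi^{-1}F$ misses $A_c$, so it is not a whole fiber of $f_1$. Thus $s(\Xi)=(0,1)$ and $\Xi\in R(X)$.

(3) We show that $H_\Phi=0$ for every $\Phi$. Since $A$ has Picard number one, it is simple, and the projection of $\bar L$ to $A$ is zero or surjective. In the first case $H_\Phi=0$.

In the second case $N$ is locally free, say of rank $r$. Let $\theta$ be the ample generator of the N\'eron--Severi group of $A$; its degree is prime to $6$. Write $\det N\equiv m\theta$, and $m/r=m_0/r_0$ in lowest terms. Taking determinants gives $rP=m\varphi_\theta(a)$ for $(a,P)\in\bar L$. For dimension reasons, $\bar L$ is the image of $a\mapsto(r_0a,m_0\varphi_\theta(a))$. Hence
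\[
\bar L\cap(A\times0)=r_0\Ker(m_0\varphi_\theta).
\]
Let $g$ and $\ell$ be as in Lemma \ref{basic} (2). The order of $H_\Phi\subset H$ is a power of $\ell$. If $H_\Phi\ne0$, then $\ell\mid m_0$, so $\ell\nmid r_0$ and $A[\ell]\times0\subset\bar L$. Then $g\in H_\Phi$, which contradicts Proposition \ref{Prop:free}.
\end{proof}

\subsection{Auxiliary results}

Slope stability defines a stability condition $\sigma$ on $D(C)$ in the sense of \cite{Bri07}, with heart $\Coh C$ and central charge $-d+\sqrt{-1}\,r$. Torsion sheaves have phase $1$. Fix a smooth point $x_0\in C$. Let $\mathcal G$ be the group generated by $T_C$, $(-)\otimes\cO(x_0)$ and shifts.

The next lemma is due to Burban and Kreu\ss ler \cite{BK06}. We include a proof, since we need it in characteristics $2$ and $3$.

\begin{lem}\label{stab}
The twist $T_C$ and tensoring with line bundles preserve $\sigma$ up to the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$. Thus they preserve semistability, stability and the order of phases. Every semistable object is sent to a torsion sheaf by some element of $\mathcal G$.
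\end{lem}

\begin{proof}
The claim for line bundles is clear. The functor $\Theta=T_C[-1]$ sends sheaves to complexes in degrees $0$ and $1$. So $\Theta(\Coh C)$ is the tilt $\langle\mathcal F,\mathcal T[-1]\rangle$ at a torsion pair $(\mathcal T,\mathcal F)$ of $\Coh C$. The function $\rk\circ\Theta^{-1}=-(r+d)$ is non-negative on this heart. It vanishes only on the images of torsion sheaves, and these images are sheaves. Hence $r+d\le0$ on $\mathcal F$, and $r+d>0$ on the non-zero objects of $\mathcal T$.

Since $\mathcal F$ is closed under subsheaves and $\mathcal T$ under quotients, $(\mathcal T,\mathcal F)$ is the torsion pair that cuts Harder--Narasimhan filtrations at slope $-1$, with slope $-1$ in $\mathcal F$. Also, $\Theta$ acts on types through $\SL_2(\ZZ)$. So $\Theta(\sigma)$ has the same heart and central charge as a $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$-translate of $\sigma$, and the two are equal by \cite[Proposition 5.3]{Bri07}. The last claim follows because $\mathcal G$ maps onto $\SL_2(\ZZ)$.
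\end{proof}

In particular, stable sheaves on $C$ have coprime type, and every element of $R_1$ is a shift of a relative Fourier--Mukai transform along $f_1$.

\begin{lem}\label{orthC}
Let $V,V'$ be non-zero perfect complexes on $C$ with $\Hom^*(V,V')=0$. Then some element of $\mathcal G$ sends both to complexes with finite support.
\end{lem}

\begin{proof}
By Lemma \ref{stab}, we may assume that the highest phase of $V'$ is $1$. After shifting $V$, we may assume that its lowest phase lies in $(0,1]$. Then $V$ lies in degrees $\le0$ and $V'$ in degrees $\ge0$, so
\[
\Hom(\mathcal H^0(V),\mathcal H^0(V'))=\Hom(V,V')=0 .
\]
Both $\mathcal H^0(V)$ and the torsion subsheaf of $\mathcal H^0(V')$ are non-zero, and this vanishing shows that their supports are disjoint. So both supports are finite. As $C$ has at most one singular point, one of them contains a smooth point $x$.

Thus a cohomology sheaf of $V$ or of $V'$ has a non-zero torsion part $Q$ at $x$. It is a direct summand of that sheaf. We have $\Ext^i(Q,F)=\Ext^i(F,Q)=0$ for all $i\ge2$ and all coherent $F$, so a shift of $Q$ is a direct summand of the complex itself.

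If $\Hom^*$ vanishes between two perfect complexes and one of them has finite support, then their sheaf $R\mathcal Hom$ vanishes, and their supports are disjoint. Applying this to $Q$, we see that the other one of $V,V'$ misses $x$, so it has finite support. Applying it to $V$ and $V'$, we see that both have finite support.
\end{proof}

\begin{lem}\label{orthX}
\begin{enumerate}
\item Let $W,W'\in D(X)$ be simple objects without negative self-extensions, supported on the same fiber of $f_1$. If $\Hom^*(W,W')=0$, then they are shifts of stable fiber sheaves of the same type.
\item If $M,M'$ are non-isomorphic stable fiber sheaves of the same type, then $\Hom^*(M,M')=0$.
\item A simple object of $D(X)$ fixed by $\hat B$ is supported on one fiber of $f_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i\colon C\to X$ be the fiber over $b\in B$. Choose an \'etale neighborhood $U\to B$, with a single point over $b$, such that $X_U\to U$ has a section through $x_0$. Pullback to $X_U$ is fully faithful on objects supported on the fiber. Using the twist and the divisor given by the section, we extend each $\Theta\in\mathcal G$ to an autoequivalence $\Theta_U$ of $D(X_U)$ compatible with $i^*$ and $i_*$.

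(1) The complex $f_{1*}R\mathcal Hom(W,W')$ is supported at $b$ and has no global cohomology, so it is zero. Base change gives $\Hom^*(i^*W,i^*W')=0$. By Lemma \ref{orthC}, there is $\Theta\in\mathcal G$ such that $\Theta_UW$ and $\Theta_UW'$ have finite support. A simple object with finite support and no negative self-extensions is a shifted skyscraper sheaf \cite[Lemma 4.5]{Huy06}. So $W$ and $W'$ are shifts of $i_*\Theta^{-1}(\cO_x)$ and $i_*\Theta^{-1}(\cO_{x'})$, and Lemma \ref{stab} applies.

(2) We may assume that both sheaves lie on the fiber over $b$. Then some $\Theta_U$ sends them to the skyscraper sheaves of two distinct points.

(3) Let $F$ be a cohomology sheaf of the object, and let $Y\to\Supp F$ be a morphism from a smooth projective curve. The pullback of $F$ modulo torsion is a non-zero vector bundle, invariant under tensoring with $\hat B$. Taking determinants shows that $\hat B\to\Pic^0(Y)$ is zero, so $Y\to B$ is constant. Thus the support of the object lies in finitely many fibers. It is connected because the object is simple.
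\end{proof}

\subsection{The proof of Propositions \ref{Prop:type} and \ref{Prop:free}}

\begin{proof}[Proof of Proposition \ref{Prop:type}]
\textit{Step 1.} We construct $N$. Since $\hat B$ fixes $\cO_x$, the group $L$ fixes $\Phi(\cO_x)$. Choose $c$ with $\iota_c^*\Phi(\cO_x)\ne0$, and let $N$ be a stable factor of one of its cohomology sheaves. By Lemma \ref{fix} (1), $\bar L$ fixes $N$. For every $c\in C$, the same lemma shows that all stable factors of $N_c$ belong to $\cS_\Phi$. In particular, every fiber of $f_2$ supports a member of $\cS_\Phi$.

\textit{Step 2.} We prove (1). Let $F,F'\in\cS_\Phi$ lie on different fibers of $f_2$. The objects $W=\Phi^{-1}F$ and $W'=\Phi^{-1}F'$ are simple, have no negative self-extensions, and are fixed by $\hat B$. By Lemma \ref{orthX} (3), each is supported on a fiber of $f_1$. Choose $a\in A$ such that $W$ and $a\cdot W'$ lie on the same fiber. As $\cZ$ preserves each fiber of $f_2$, we have
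\[
\Hom^*(W,a\cdot W')=\Hom^*(F,\gamma_\Phi(a)\cdot F')=0 .
\]
By Lemma \ref{orthX} (1), $W$ and $W'$ are shifts of stable fiber sheaves of the same type. Two members of $\cS_\Phi$ on the same fiber can both be compared with a third member on another fiber. This defines $s(\Phi)$ and proves (1).

\textit{Step 3.} We prove (2). Let $\cO(1)$ be ample on $X$. For $F\in\cS_\Phi$ we have
\[
\chi(F(j))=\chi(\Phi^{-1}\cO(-j),\Phi^{-1}F).
\]
By (1) and the Riemann--Roch theorem on $C$, this polynomial in $j$ is independent of $F$ up to sign. Hilbert polynomials have positive leading coefficient, so all members of $\cS_\Phi$ have the same Hilbert polynomial $p$.

For general $c$ the map $\iota_c$ is a closed immersion, so $N_c$ is simple and belongs to $\cS_\Phi$. The polynomial $\chi(N_c(j))=\chi(N\otimes\iota_c^*\cO(j))$ does not depend on $c$, so it equals $p$ for all $c$. Each stable factor of $N_c$ also has Hilbert polynomial $p$. Hence there is only one factor, and $N_c\in\cS_\Phi$.

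\textit{Step 4.} We prove (3). Let $M$ be a stable fiber sheaf of type $s(\Phi)$. By Lemma \ref{fix} (3), there are $z$ and $c$ with $\Hom^*(M,\Phi^{-1}(z\cdot N_c))\ne0$. By (1), (2) and Lemma \ref{orthX} (2), the object $\Phi^{-1}(z\cdot N_c)$ is a shift of $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:free}]
Let $c\in C$, put $S=H_\Phi\cap G_c$, and let $v\colon A\to A_c$ be the quotient map. Let $m,p_2\colon G_c\times A\to A$ be the addition and the projection. Flat base change gives $v^*v_*N\simeq p_{2*}m^*N$. Since $S\times0\subset\bar L$ fixes $N$, restriction to $S\times A$ gives a surjection
\[
v^*v_*N\twoheadrightarrow p_{2*}(m^*N|_{S\times A})\simeq N^{\oplus|S|}.
\]
Therefore $|S|\le\dim\Hom(v^*v_*N,N)=\dim\End(N_c)=1$. So $H_\Phi$ acts freely, and $H_\Phi\subset H$ by Lemma \ref{basic} (1).
\end{proof}

\subsection{The proof of Proposition \ref{Prop:crit}}

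\begin{proof}
Write $\gamma=\gamma_\Phi$. The implication (d)$\Rightarrow$(a) is clear.

\textit{Step 1.} We prove (b)$\Leftrightarrow$(c). The subgroup $q^{-1}(G\times0)=G\times\hat G$ is preserved by $\gamma$, and it meets $\hat B$ in $\hat G$. Hence
\[
H_\Phi=q(L\cap(G\times\hat G))=q(\gamma(\hat G)).
\]
This vanishes if and only if $\gamma(\hat G)\subset\Ker q=\hat G$. The two groups have the same order.

\textit{Step 2.} We prove (a)$\Rightarrow$(b). Condition (b) defines a subgroup, so it suffices to check it on generators. Choose $x\in X$ with trivial stabilizer in $A$. A subgroup scheme of $\cZ$ that fixes $\cO_x$ is contained in $\hat B$.

If $\Phi$ is standard or relative along $f_1$, then $\hat B$ fixes $\Phi(\cO_x)$. If $\Phi$ is relative along $f_2$, then $\Phi(\cO_x)\in\cS_\Phi$. So $s(\Phi)=(0,1)$ and $\Phi(\cO_x)\simeq z\cdot N_c$ by Proposition \ref{Prop:type}. In all cases $\hat G$ fixes $\Phi(\cO_x)$. Hence $\gamma^{-1}(\hat G)\subset\hat B\cap(G\times\hat G)=\hat G$.

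\textit{Step 3.} From now on we assume (b) and (c). Replacing $\Phi$ by $\Phi\Theta$ with $\Theta\in R_1$ does not change $L$, $H_\Phi$ or $\cS_\Phi$. So we may assume that $s(\Phi)$ is in the list of Lemma \ref{Euclid} for $\lambda=\lambda_1$. If $s(\Phi)=(0,1)$, then (d) follows. It remains to exclude the cases
\begin{equation}\label{bad}
s(\Phi)=(1,d),\quad\text{with $d=0$ and $\lambda_1>1$, or with $d=2$ and $\lambda_1=4$}.
\end{equation}

\textit{Step 4.} Let $M$ be a line bundle of degree $d$ on a fiber of $f_1$, so that $\Phi(M)$ is a shift of some $z\cdot N_c$. We claim that every subgroup scheme $S\subset G$ that fixes $M$ satisfies
\begin{equation}\label{ineq}
|S|\le|G_c|.
\end{equation}

Indeed, $\gamma(S)$ fixes $z\cdot N_c$, which is a simple sheaf on the abelian variety $A_c$. The group $\cZ$ acts on $D(A_c)$ through an isogeny $q_c\colon\cZ\to A_c\times\hat A_c$ whose kernel is contained in $G_c\times\hat G$. Lemma \ref{fix} (2), with $L'=q_c(L)$, gives $\gamma(S)\subset L+(G_c\times\hat G)$. By (b) we have $\hat G\subset L$, so $\gamma(S)\subset L+G_c$. Finally, $\gamma(S)\cap L=\gamma(S\cap\hat B)=0$. So $S$ embeds in $(L+G_c)/L$, which is a quotient of $G_c$.

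\textit{Step 5.} Suppose that $C$ is smooth, and let $\ell$ be as in Lemma \ref{basic} (2). In both cases of \eqref{bad} we have $H\ne0$ and $\ell\mid d$. Thus $S=H[\ell]$ is non-zero and fixes every line bundle of degree $d$ on $C$. Choose $c$ with $G_c=0$, and let $M$ be the line bundle of which $\Phi^{-1}(N_c)$ is a shift. This contradicts \eqref{ineq}.

\textit{Step 6.} Suppose that $C$ is cuspidal. We claim that $G$ fixes a line bundle $M$ of degree $d$ on $C$. If $d=0$, take $M=\cO_C$. If $d=2$, then $\Char(k)=2$ by Lemma \ref{basic} (3), so $\Pic^0(C)=\mathbb G_a$ is killed by $2$. The squaring morphism $\Pic^1(C)\to\Pic^2(C)$ is then constant and $G$-equivariant, and we let $M$ be its value.

By \eqref{ineq}, some point $c$ has $G_c=G$. Then $A_c$ is a section of $f_1$, so $\lambda_1=1$. This contradicts \eqref{bad}.
\end{proof}

\begin{rmk}\label{shape}
By Step 2, a relative Fourier--Mukai transform $\Phi_2$ along $f_2$ sends every $\cO_x$ to a sheaf $z\cdot N_c$, the pushforward of a simple semi-homogeneous sheaf on $A$. Since $\Phi_2(a\cdot\cO_x)\simeq\gamma_{\Phi_2}(a)\cdot\Phi_2(\cO_x)$, the fiber supporting this sheaf depends only on $f_2(x)$.
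\end{rmk}

\section{Consequences of Section \ref{sec3}}\label{sec4}

\subsection{The proof of Theorem \ref{ESC}}

Let $n=2$. Let $F_i$ be the class of a fiber of $f_i$, and let $\lambda_i$ be the least positive value of $D\cdot F_i$ for a divisor $D$. A general fiber of $f_2$ maps to $B$ by $u$, so $F_1\cdot F_2=|G|$.

\begin{lem}\label{NUM}
The number $\lambda_2$ is the least positive integer killing $G$, and $\lambda_1\lambda_2=|G|$. The classes $e_i=F_i/\lambda_i$ form a basis of $\Num(X)$, with $e_1\cdot e_2=1$.
\end{lem}

\begin{proof}
The generic fiber of $f_2$ is an $A$-torsor over $k(\PP^1)$, with class $\xi$. The Brauer group of $k(\PP^1)$ vanishes, so the index $\lambda_2$ of the torsor equals the order of $\xi$. Since $\xi$ is induced from a $G$-torsor, $\lambda_2$ divides every integer that kills $G$.

Conversely, let $\mathcal M$ be a line bundle on $X$ of degree $m$ on $F_2$. The morphism $C\to\Pic^m(A)$, $c\mapsto\iota_c^*\mathcal M$, is equivariant for the action of $g\in G$ by translation by $\pm mg$. It is constant by Lemma \ref{basic} (4), so $m$ kills $G$.

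Let $\mu$ be the least common multiple of the multiplicities of the fibers of $f_2$. Then $F_2/\mu\in\Num(X)$. A curve germ transversal to the reduction of a fiber of multiplicity $m$ gives a point of degree $m$ over the corresponding local field. So $\mu\xi$ is trivial at every place. The Tate--Shafarevich group of $A\times\PP^1\to\PP^1$ is $\operatorname{Br}(A\times\PP^1)=0$ \cite[\S4]{Gro68}. Hence $\lambda_2\mid\mu$, and $e_2\in\Num(X)$.

By the definition of $\lambda_2$, some divisor has intersection number $1$ with $e_2$. The lattice $\Num(X)$ is even of rank two, so it is a hyperbolic plane. Its second isotropic line contains $F_1$, and the remaining claims follow.
\end{proof}

The classification of the groups $G$ \cite[Tables 1--3]{Mar22} now gives $\lambda_2\in\{2,3,4,6\}$. Table \ref{table} lists the quasi-bielliptic cases.

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|}
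\hline
$\Char(k)$ & $G$ & $(\lambda_1,\lambda_2)$\\ \hline
$2$ & $\mu_2$, \ $\alpha_2$ & $(1,2)$\\
$2$ & $\mu_2\times\ZZ/2$, \ $A[2]$ with $A$ supersingular & $(2,2)$\\
$2$ & $\mu_4$ & $(1,4)$\\
$2$ & $\mu_4\times\ZZ/2$ & $(2,4)$\\
$2$ & $\mu_2\times\ZZ/3$, \ $\alpha_2\times\ZZ/3$ & $(1,6)$\\ \hline
$3$ & $\mu_3$, \ $\alpha_3$ & $(1,3)$\\
$3$ & $\mu_3\times\ZZ/3$ & $(3,3)$\\
$3$ & $\mu_3\times\ZZ/2$, \ $\alpha_3\times\ZZ/2$ & $(1,6)$\\ \hline
\end{tabular}
\caption{Invariants of quasi-bielliptic surfaces.}\label{table}
\end{table}

Following \cite{Toc26}, we identify the numerical Grothendieck group with $\ZZ^2\otimes\ZZ^2$. We write the Chern character $(r,s_1e_1+s_2e_2,t)$ as the matrix $v=\mat{r}{s_1}{s_2}{t}$. Then $\chi(v,v)=2\det v$, and $M_1\otimes M_2$ acts by $v\mapsto M_1vM_2^{\mathsf T}$.

\begin{proof}[Proof of Theorem \ref{ESC}]
\textit{Step 1.} We show that an autoequivalence $\Xi$ fixing the class of a point is standard. Write $\Xi=\Phi_2\circ\Phi_1[m]$ as in Proposition \ref{Prop:crit}. By Remark \ref{shape}, $\Phi_2$ preserves the sublattice $r=s_1=0$, which is rationally spanned by sheaves on fibers of $f_2$. So the class of the stable fiber sheaf $\Phi_1(\cO_x)$ lies in this sublattice, and $\Phi_1(\cO_x)$ is a skyscraper sheaf. Then $\Xi(\cO_x)$ is a shifted sheaf with the class of a point, for every $x$. By \cite[Corollary 5.23]{Huy06}, $\Xi$ is standard.

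\textit{Step 2.} We find the kernel and the image of $R_1$. Automorphisms preserve each fibration, so they act trivially. The shift acts by $-1$. A line bundle of class $u_1e_1+u_2e_2$ acts by $\mat{1}{0}{u_2}{1}\otimes\mat{1}{0}{u_1}{1}$. Together with Step 1, this determines the kernel.

The class $f_{1*}v$ has rank $\lambda_1s_2$ and degree $t$, so $T$ acts by $\mat{1}{-\lambda_1}{0}{1}\otimes1$. For $\lambda_1\le4$, the matrices $-1$, $\mat{1}{0}{1}{1}$ and $\mat{1}{\lambda_1}{0}{1}$ generate $\Gamma(\lambda_1)$. So the image of $R_1$ contains $\Gamma(\lambda_1)\otimes1$ and lies in the stated group.

\textit{Step 3.} We treat $f_2$, which is a relatively minimal elliptic fibration. Let $M_2=\mat{c}{a\lambda_2}{d}{b}\in\Gamma(\lambda_2)$ with $a>0$. By \cite[Theorem 5.3]{Bri98} (see \cite{UW24} for arbitrary characteristic), there is an equivalence $\Psi\colon D(J_X(a,b))\to D(X)$ from a relative moduli space of stable sheaves. It sends points to sheaves of class $(0,aF_2,b)$, and acts on rank and fiber degree by $\mat{c}{a}{d\lambda_2}{b}$.

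Since $\lambda_2\in\{2,3,4,6\}$, we have $b\equiv\pm1\pmod{\lambda_2}$. Hence $J_X(a,b)\simeq X$ over $\PP^1$, as in \cite[Lemma 2.3]{UW24}. So $\Psi$ is an autoequivalence, and it acts on the first row of $v$ as $1\otimes M_2$ does. A linear map preserving the first row and the determinant adds a multiple of the first row to the second. Thus $\Psi$ acts by $\mat{1}{0}{j}{1}\otimes M_2$ for some $j\in\ZZ$. Combining such $\Psi$ with $R_1$, we realize the whole stated group.

Finally, a relative Fourier--Mukai transform $\Phi_2$ along $f_2$ sends the class of a point to a primitive class $(0,aF_2,b)$ with $a\in\ZZ_{\ge0}$, by Remark \ref{shape}. By Step 1, either $\Phi_2$ or some $\Psi^{-1}\Phi_2$ is standard. By Main Theorem \ref{MT1} and Proposition \ref{Prop:crit}, the image is therefore no larger.
\end{proof}

The proof also shows that, for a surface, $\Auteq D(X)$ is generated by the standard autoequivalences, the single twist $T$, and Bridgeland's transforms along $f_2$.

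\subsection{The proof of Main Theorem \ref{MT2}}

Let $k=\mathbb C$. We use the following classical construction twice. Let $(A_1,\mathcal L)$ be a polarized abelian variety of type $(1,\dots,1,2)$, and let $C$ be an elliptic curve. The graph of any isomorphism $\Ker\varphi_{\mathcal L}\simeq C[2]$ is maximal isotropic for $\mathcal L\boxtimes\cO_C(2\cdot0)$. So this line bundle descends to a principal polarization $\cO(\vartheta)$ on the quotient $J$ of $A_1\times C$ by the graph. The involution $(1,-1)$ descends to $J$. It preserves the theta divisor $\vartheta$, because all sections of $\cO_C(2\cdot0)$ are even.

\begin{proof}[Proof of Main Theorem \ref{MT2}]
\textit{Step 1.} We construct an autoequivalence outside $R(X)$ for each non-cyclic type. Let $\omega$ be a primitive cube root of unity. For the types $(2,2)$, $(3,3)$, $(4,2)$ and $(2,4)$, choose an elliptic curve $C$ with endomorphisms
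\[
(\zeta,\nu)=(-1,1+i),\quad(\omega,1-\omega),\quad(i,1+i),\quad(-1,2),
\]
respectively. In each case $\nu$ divides $1-\zeta$, and $\nu/\bar\nu$ is a unit. Put $H=\Ker\nu$. Let $A_0$ be an abelian variety of dimension $n-2$, and let $a_0\in A_0$ have the same order as $\zeta$. Put
\[
A=C\times A_0,\qquad G=H\times\langle a_0\rangle .
\]
Let $H$ act on $C$ by translations and $a_0$ by $\zeta$. Then $X=(J\times A_0)/\langle a_0\rangle$, where $J$ is the quotient of $C\times C$ by the diagonal copy of $H$, and $a_0$ acts on $J$ by $\rho=(1,\zeta)$. Thus $X\to A_0/\langle a_0\rangle$ is an abelian scheme with fiber $J$.

Identify $J$ with $C\times C$ by $(x,y)\mapsto(\nu x,y-x)$. The invertible matrix $\mat{0}{\nu/\bar\nu}{1}{\nu}$ defines an isomorphism $\eta\colon J\to\hat J$. Its pullback to the original $C\times C$ is $\mat{-\nu}{0}{0}{\nu}$, so $\hat\rho\,\eta\,\rho=\eta$. Hence the abelian scheme is isomorphic to its dual. The relative Poincar\'e bundle gives an autoequivalence $\Phi$ of $D(X)$ \cite[Theorem 1.1]{Muk87}.

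For $x$ on the zero section, $\Phi(\cO_x)$ is the structure sheaf of a fiber $J$. So in Proposition \ref{Prop:type} we may take for $N$ the structure sheaf of a translate of $C\times0\subset A$. It is fixed by $H$. By Lemma \ref{fix} (2), we get $H\subset H_\Phi$, so $\Phi\notin R(X)$. By Main Theorem \ref{MT1} (2), the index is $2$ for the first three types.

\textit{Step 2.} For the type $(2,4)$, the surface $J$ comes from the construction above with $A_1=C$. We may then use $\eta=\varphi_\vartheta$ to define $\Phi$. The invariant divisor $\vartheta\times A_0$ descends to $X$. Let $\Theta\in R(X)$ be tensoring with the corresponding line bundle, and put $\Xi=\Phi^{-1}\Theta\Phi$.

By \cite[Theorem 3.13]{Muk81}, $\Xi(\cO_x)$ is a shift of a line bundle of numerical class $-\vartheta$ on a fiber $J$. So for $\Xi$ we may take $N$ to be a line bundle of degree $-2$ on a translate of $C\times0$. It is fixed by $H=C[2]$, so $\Xi\notin R(X)$. Hence $R(X)$ is not a normal subgroup. Its index is at most $3$, so it equals $3$.

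\textit{Step 3.} We prove (2). Let $(A,\mathcal L)$ be a very general polarized abelian variety of dimension $n-1\ge2$ and type $(1,\dots,1,2)$. It has Picard number one. Form $(J,\vartheta)$ with $A_1=A$. Put $H=\Ker\varphi_{\mathcal L}$, and choose $a\in A[2]\setminus H$. Let $G=H\times\langle a\rangle$ act on $C$, with $H\simeq C[2]$ acting by translations and $a$ by $-1$. Then $X=J/\langle\tau\rangle$ with $\tau=t_a\circ(1,-1)$, and the quotient map $\pi\colon J\to X$ is the canonical cover.

The divisor $\{(x,y)\mid y-x\in\vartheta\}\subset J\times J$ is invariant under $\tau\times\tau$. Its line bundle is the kernel of an autoequivalence of $D(J)$, since it differs from a Poincar\'e bundle by pullbacks from the factors. This equivariant autoequivalence descends to some $\Phi\in\Auteq D(X)$ with
\[
\Phi(\cO_{\pi(x)})\simeq\pi_*\cO(t_x\vartheta),
\]
by \cite[Theorem 4.5]{BrM17}. The pullback of this bundle by $\iota_c$ is a sum of two line bundles numerically equivalent to $\mathcal L$. Each is fixed by $H$. Hence $H\subset H_\Phi$, and $\Phi\notin R(X)$.
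\end{proof}

\end{document}
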